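# Graph Covers Beyond Non-Negativity: A Min-Max Characterization of the Bethe Partition Function of Double-Edge Factor Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vontobel proved that the Bethe partition function of a factor graph with non-negative local functions is the exponential growth rate of the average partition function of its finite graph covers. We extend this theorem to all double-edge factor graphs, whose local functions are complex-valued and only required to be positive semidefinite. The growth rate is given by a min-max formula for the Bethe functional of the base graph. For non-negative local functions, the formula reduces to the minimization of the Bethe free energy function.

For positive definite local functions we show more: the ratio of the averages at consecutive cover degrees converges to the Bethe value of a fixed point of the sum-product algorithm.

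Huang and Vontobel conjectured that the growth rate is always the *largest* such value. We disprove this conjecture. It fails on an open set of positive definite examples, even if only attracting fixed points are admitted.

## I. Introduction

What do graph covers say about the sum-product algorithm (SPA) when the terms of a partition function can cancel? Without cancellations the answer is known. For a normal factor graph (NFG) $\mathsf N$, put

$$
Z_{\mathrm B,M}(\mathsf N)\triangleq\sqrt[M]{\big\langle Z(\tilde{\mathsf N})\big\rangle},
$$

where the average is over all $M$-covers $\tilde{\mathsf N}$ of $\mathsf N$. If the local functions are non-negative, Vontobel's theorem [1] states that

$$
\limsup_{M\to\infty}Z_{\mathrm B,M}(\mathsf N)=Z_{\mathrm B}(\mathsf N)\triangleq\exp\Big(-\min_\beta F_{\mathrm B}(\beta)\Big), \tag{1}
$$

where $F_{\mathrm B}$ is the Bethe free energy function [2]. The proof sorts configurations by type and keeps the largest contribution, so it depends on non-negativity.

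Double-edge NFGs (DE-NFGs) [3] replace non-negativity by positive semidefiniteness. They include all non-negative NFGs, the squared moduli of all complex-valued NFGs, and the squared norms of tensor network states [4]. Extending (1) to this class was posed as a problem in [5] and is listed as open in [6].

### A. A Graph-Cover Theorem for All Double-Edge Factor Graphs

We parameterize the two messages on an edge $e$ by a probability vector $p_e$ and an invertible matrix $A_e$. Let $Z_{\mathrm{SPA}}$ be the usual message-based Bethe functional. Our main result, Theorem 10, says that every DE-NFG satisfies

$$
\limsup_{M\to\infty}Z_{\mathrm B,M}(\mathsf N)=\max_p\ \inf_\Gamma\ \max_{A\in\Gamma}\ Z_{\mathrm{SPA}}\big(\mu(p,A)\big). \tag{2}
$$

Here $\Gamma$ ranges over the cycles in $\prod_e\mathrm{GL}(d_e,\mathbb C)$ that are homologous to the unitary subgroup. The limit superior is a limit along the multiples of a period, and an ordinary limit if $Z(\mathsf N)>0$. For non-negative NFGs, (2) becomes (1).

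### B. The Role of Sum-Product Algorithm Fixed Points

Huang and Vontobel [5], [6] define the Bethe partition function of a DE-NFG through the SPA fixed point of largest value. Their conjecture is

$$
\limsup_{M\to\infty}Z_{\mathrm B,M}(\mathsf N)\overset{?}{=}\max_{\mu\ \text{SPA fixed point}}Z_{\mathrm{SPA}}(\mu). \tag{3}
$$

We prove that, for positive definite local functions, the left-hand side is the value of *some* fixed point (Theorem 11). However, the right-hand side can exceed the left-hand side by an arbitrarily large factor (Theorem 14).

### C. Related Work

- The closest result is that of Huang and Vontobel [5], [6], who use a loop-calculus transform to prove (3) under an additional sufficient condition. Huang [7] also expressed the average over covers as an integral, by means of the symmetric subspace. Theorem 10 needs no additional condition.
- For non-negative NFGs with non-degenerate minima, Mori and Tanaka [8] refined (1) by computing the prefactor. Double covers for complex-valued permanents are studied in [9].
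- The SPA on tensor networks is surveyed in [10], where it is noted that the Bethe free energy is unbounded below on positive semidefinite messages. Plain minimization therefore cannot extend (1). Existence of fixed points in the positive definite case, and uniqueness in a perturbative regime, are proved in [11].
- Our parameterization of messages is the symmetric gauge of tensor network theory [12]. The link between gauge transformations and fixed points goes back to [13]. The duality in Appendix A is of the kind used in [14].
- Lemma 9 extends a theorem of Franks and Walter [15] from unitarily invariant norms to arbitrary Hermitian norms. Their theorem can also be deduced from [16], and [17] is closely related. The reduction to a closed orbit follows [15], while the rest of our proof is different. Duistermaat and van der Kallen [18] related growth rates of torus integrals to critical values.
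- Schur–Weyl duality as a substitute for the method of types comes from quantum information theory [19], [20]. The proof of Theorem 11 borrows the de Finetti approach to mean-field models [21] and the cavity-method idea of comparing neighboring system sizes [22].

### D. Overview of the Paper

Sections II and III introduce DE-NFGs and their covers. Section IV defines the right-hand side of (2), and Section V proves (2). Section VI treats fixed points, Section VII gives the counterexample to (3), and Section VIII concludes. Four longer proofs are placed in the appendices.

### E. Basic Notations and Definitions

We write $[d]\triangleq\{1,\dots,d\}$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise. Transposes and conjugate transposes are denoted by $X^{\mathsf T}$ and $X^{\mathsf H}$. The relation $X\preceq Y$ means that $Y-X$ is positive semidefinite (PSD). A *density matrix* is a PSD matrix of trace one. Tensor factors are reordered without comment.

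## II. Double-Edge Normal Factor Graphs

**Definition 1.** A DE-NFG $\mathsf N$ consists of the following data.

- A finite graph with node set $\mathcal F$ and edge set $\mathcal E\neq\emptyset$. Loops and parallel edges are allowed. Each edge $e$ has two ends $e^+$ and $e^-$, called *sockets*. The set of sockets at a node $f$ is $\partial f$, and $\bar h$ is the socket opposite to $h$.
- An alphabet $[d_e]$ for each edge $e$. We put $d_{e^\pm}\triangleq d_e$.
- A PSD matrix $C_f$ on $\bigotimes_{h\in\partial f}\mathbb C^{d_h}$ for each node $f$. The local function at $f$ is $g_f(x_f,x_f')\triangleq C_f(x_f',x_f)$.

The partition function is

$$
Z(\mathsf N)\triangleq\sum_{x,x'\in\prod_e[d_e]}\ \prod_f g_f(x_f,x_f'),
$$

where $x_f$ lists the values of $x$ at the sockets of $f$. We call $\mathsf N$ *positive definite* if every $C_f$ is positive definite. We also write $\mathcal V\triangleq\bigotimes_h\mathbb C^{d_h}$ and $C\triangleq\bigotimes_fC_f$. □

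**Example 2.** Three classes of models fit this definition.

- A non-negative NFG with local functions $g_f(x_f)$ corresponds to the diagonal matrices $C_f=\operatorname{diag}(g_f)$. This covers the whole setting of (1) in [1]. A temperature $T>0$ is absorbed by replacing $g_f$ with $g_f^{1/T}$, and a half-edge is closed by a degree-one node with local function $1$. Neither step changes $Z_{\mathrm B,M}$ or $Z_{\mathrm B}$.
- Given an NFG with arbitrary complex local functions $\phi_f$, put $g_f(x_f,x_f')=\phi_f(x_f)\overline{\phi_f(x_f')}$. Then $Z(\mathsf N)$ is the squared modulus of its partition function, and the same holds for every cover.
- The squared norm of a tensor network state is the partition function of a DE-NFG, which is positive definite exactly when the local tensors are injective [4], [11]. □

**Definition 3.** A message vector $\mu$ assigns a $d_h\times d_h$ matrix $\mu_h$ to each socket $h$. This is the message that enters a node through $h$. Put

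$$
Z_f(\mu)\triangleq\operatorname{tr}\Big(C_f\bigotimes_{h\in\partial f}\mu_h\Big),\qquad Z_e(\mu)\triangleq\operatorname{tr}\big(\mu_{e^+}\mu_{e^-}^{\mathsf T}\big),
$$

$$
P\triangleq\prod_fZ_f,\qquad Q\triangleq\prod_eZ_e,\qquad Z_{\mathrm{SPA}}\triangleq P/Q .
$$

For $h\in\partial f$, the outgoing message $\Phi_h(\mu)$ is the matrix with entries $\partial Z_f/\partial\mu_h(a,b)$. One SPA iteration replaces every $\mu_{\bar h}$ by $\Phi_h(\mu)/\operatorname{tr}\Phi_h(\mu)$.

Let $\mathcal D$ be the set of message vectors consisting of density matrices. An *SPA fixed point* is an element of $\mathcal D$ that the iteration leaves unchanged. □

For $\mu\in\mathcal D$, the number $Z_f(\mu)=\operatorname{tr}(\Phi_h(\mu)^{\mathsf T}\mu_h)$ lies between the extreme eigenvalues of $C_f$. Since $\Phi_h$ does not depend on $\mu_h$, it follows that

$$
\lambda_{\min}(C_f)\,I\preceq\Phi_h(\mu)\preceq\lambda_{\max}(C_f)\,I. \tag{4}
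$$

In particular, the fixed points of a positive definite DE-NFG consist of positive definite messages.

## III. Finite Graph Covers

**Definition 4.** Let $\sigma=(\sigma_e)_e$ be a tuple of permutations of $[M]$. The $M$-cover $\mathsf N_\sigma$ has $M$ copies of every node, with copy $m$ of $e^+$ joined to copy $\sigma_e(m)$ of $e^-$. Averaging uniformly over $\sigma$, we put

$$
z_M\triangleq\big\langle Z(\mathsf N_\sigma)\big\rangle_\sigma,\qquad Z_{\mathrm B,M}(\mathsf N)\triangleq z_M^{1/M}.
$$

The *period* $M_0$ of $\mathsf N$ is the greatest common divisor of $\{M\geq1:z_M>0\}$, or $1$ if this set is empty. □

Let $\Omega_\sigma\in\mathcal V^{\otimes M}$ be the vector whose entry at $(x_{h,m})_{h,m}$ is $\prod_{e,m}[x_{e^+,m}=x_{e^-,\sigma_e(m)}]$. Then $Z(\mathsf N_\sigma)=\Omega_\sigma^{\mathsf H}C^{\otimes M}\Omega_\sigma\geq0$, and so

$$
z_M=\operatorname{tr}\big(R_MC^{\otimes M}\big),\qquad R_M\triangleq\big\langle\Omega_\sigma\Omega_\sigma^{\mathsf H}\big\rangle_\sigma\succeq0. \tag{5}
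$$

If $\mathsf N$ is positive definite, then $z_M>0$ for all $M$.

## IV. Contours and the Bethe Approximation

Let

$$
G\triangleq\prod_e\mathrm{GL}(d_e,\mathbb C),\qquad K\triangleq\prod_e\mathrm U(d_e),\qquad n\triangleq\sum_ed_e^2.
$$

The group $G$ deformation retracts onto the compact connected oriented $n$-manifold $K$. Hence $H_n(G;\mathbb C)$ is spanned by the class of $K$.

Let $\omega$ be the multiple of $\bigwedge_e\det(A_e)^{-d_e}\bigwedge_{a,b}\mathrm dA_e(a,b)$ with $\int_K\omega=1$. This holomorphic $n$-form is invariant under left and right translations. On $K$ it induces the Haar probability measure $\mathrm dU$.

**Definition 5.** A *contour* is a smooth singular $n$-cycle $\Gamma$ in $G$, with complex coefficients, that is homologous to $K$. Equivalently, it is a cycle with $\int_\Gamma\omega=1$. We write $A\in\Gamma$ if $A$ lies in the compact support of $\Gamma$. □

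Translates of contours are contours. Because holomorphic $n$-forms on $G$ are closed, every holomorphic function $u$ on $G$ and every contour $\Gamma$ satisfy

$$
\int_Ku(U)\,\mathrm dU=\int_\Gamma u\,\omega. \tag{6}
$$

**Definition 6.** Let $p=(p_e)_e$, where $p_e$ is a probability vector on $[d_e]$, and let $A\in G$. Put $\Lambda_e\triangleq\operatorname{diag}(\sqrt{p_e})$, $A_{e^+}\triangleq A_e$, and $A_{e^-}\triangleq(A_e^{-1})^{\mathsf T}$. Define messages by

$$
\mu_{e^\pm}(p,A)\triangleq A_{e^\pm}^{\mathsf H}\,\Lambda_e\,A_{e^\pm}.
$$

The *contour Bethe partition function* is

$$
Z_{\mathrm{CB}}(\mathsf N)\triangleq\max_p\zeta(p),\qquad\zeta(p)\triangleq\inf_\Gamma\ \max_{A\in\Gamma}\ Z_{\mathrm{SPA}}\big(\mu(p,A)\big),
$$

where the infimum is over all contours. □

The matrix $\mu_{e^+}\mu_{e^-}^{\mathsf T}$ is similar to $\operatorname{diag}(p_e)$, so $p_e$ plays the role of an edge belief. In particular, $Z_e=1$ and $Z_{\mathrm{SPA}}(\mu(p,A))=P(\mu(p,A))$. The function $\zeta$ is an infimum of continuous functions. It is therefore upper semicontinuous and attains its maximum.

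We now compare this definition with the classical one. For a non-negative NFG, the local marginal polytope $\mathcal B$ consists of probability vectors $\beta_f$ on the support of $g_f$ and $\beta_e$ on $[d_e]$, such that the marginal of $\beta_f$ at each socket $e^\pm\in\partial f$ is $\beta_e$. With $H$ denoting entropy,

$$
F_{\mathrm B}(\beta)=-\sum_f\sum_{x_f}\beta_f(x_f)\log g_f(x_f)-\sum_fH(\beta_f)+\sum_eH(\beta_e).
$$

If $\mathcal B$ is empty, we put $Z_{\mathrm B}=0$.

**Lemma 7.** *Every non-negative NFG satisfies $Z_{\mathrm{CB}}(\mathsf N)=Z_{\mathrm B}(\mathsf N)$.*

*Proof:* See Appendix A, which does not use (1). ∎

## V. Averaging over Finite Graph Covers

### A. A Substitute for the Method of Types

Put $\rho(A)\triangleq\bigotimes_hA_h$ and $\Lambda_p\triangleq\bigotimes_e(\Lambda_e\otimes\Lambda_e)$. The group $G$ acts on $W\triangleq\operatorname{End}(\mathcal V)$ by $Aw\triangleq\rho(A)w$. We equip $W$ with the Hermitian seminorm

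$$
\|w\|_p^2\triangleq\operatorname{tr}(w^{\mathsf H}\Lambda_pw),
$$

and $W^{\otimes M}$ with the induced seminorm. These are norms if all entries of $p$ are positive. For $v\triangleq C^{1/2}$ we have

$$
\|Av\|_p^2=\operatorname{tr}\big(C\,\rho(A)^{\mathsf H}\Lambda_p\,\rho(A)\big)=Z_{\mathrm{SPA}}\big(\mu(p,A)\big). \tag{7}
$$

Finally, let

$$
J_M(v)\triangleq\int_K(Uv)^{\otimes M}\,\mathrm dU. \tag{8}
$$

**Lemma 8.** *For every DE-NFG and every $M\geq1$,*

$$
\max_p\|J_M(v)\|_p^2\ \leq\ z_M\ \leq\ \prod_e(M+d_e)^{3d_e^2}\cdot\max_p\|J_M(v)\|_p^2 .
$$

*Proof:* See Appendix B. ∎

### B. The Effect of Cancellations

The cancellations are now confined to the integral (8). By (6) and the triangle inequality, each contour $\Gamma$ has a constant $c_\Gamma$, depending only on $\Gamma$, such that every Hermitian seminorm satisfies

$$
\|J_M(v)\|\leq c_\Gamma\max_{A\in\Gamma}\|Av\|^M. \tag{9}
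$$

The next lemma is the central step. It shows that, for a norm, moving the contour accounts for all cancellations on the exponential scale.

**Lemma 9.** *Let $W$ be any finite-dimensional rational representation of $G$, with any Hermitian norm, and let $v\in W$. Define $J_M(v)$ by (8). Let $M_0$ be the greatest common divisor of $\{M\geq1:J_M(v)\neq0\}$, or $1$ if this set is empty. Then*

$$
\lim_{M\to\infty,\ M_0\mid M}\|J_M(v)\|^{1/M}=r(v)\triangleq\inf_\Gamma\max_{A\in\Gamma}\|Av\|.
$$

*Proof:* See Appendix C. ∎

If the norm is $K$-invariant, the contours $KA$ show that $r(v)=\inf_A\|Av\|$, which is the formula of [15]. The norms $\|\cdot\|_p$ are not $K$-invariant unless every $p_e$ is uniform.

### C. The Degree-$M$ Bethe Partition Function

**Theorem 10.** *Let $\mathsf N$ be any DE-NFG, with period $M_0$. Then $Z_{\mathrm B,M}(\mathsf N)=0$ if $M_0\nmid M$, and*

$$
\lim_{M\to\infty,\ M_0\mid M}Z_{\mathrm B,M}(\mathsf N)=Z_{\mathrm{CB}}(\mathsf N).
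$$

*Proof:* The first claim holds by the definition of $M_0$.

For the upper bound, let $z>Z_{\mathrm{CB}}(\mathsf N)$. For each $p$ there is a contour on which $Z_{\mathrm{SPA}}(\mu(p,\cdot))<z$. The same contour works in a neighborhood of $p$. By compactness there are contours $\Gamma_1,\dots,\Gamma_k$ with

$$
\max_p\ \min_{i\in[k]}\ \max_{A\in\Gamma_i}Z_{\mathrm{SPA}}\big(\mu(p,A)\big)<z. \tag{10}
$$

By (7) and (9), we have $\|J_M(v)\|_p^2\leq(\max_ic_{\Gamma_i})^2z^M$ for all $p$ and $M$. Lemma 8 gives $\limsup_M Z_{\mathrm B,M}\leq z$.

For the lower bound, Lemma 8 shows that $z_M>0$ if and only if $J_M(v)\neq0$. The two meanings of $M_0$ therefore agree. If all entries of $p$ are positive, then (7) and Lemmas 8 and 9 give

$$
\liminf_{M\to\infty,\ M_0\mid M}Z_{\mathrm B,M}\geq\zeta(p).
$$

For arbitrary $p$, put $p_e^\varepsilon(a)\triangleq(1-\varepsilon)p_e(a)+\varepsilon/d_e$. Then $\Lambda_{p^\varepsilon}\succeq(1-\varepsilon)^{|\mathcal E|}\Lambda_p$, so (7) gives $\zeta(p^\varepsilon)\geq(1-\varepsilon)^{|\mathcal E|}\zeta(p)$. Letting $\varepsilon\downarrow0$ extends the lower bound to all $p$. ∎

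By Lemma 7, Theorem 10 contains (1). By Example 2, it also determines the growth rate of $\langle|Z(\tilde{\mathsf N})|^2\rangle$ for every complex-valued NFG.

## VI. Graph Covers and Fixed Points of the Sum-Product Algorithm

**Theorem 11.** *Every positive definite DE-NFG has an SPA fixed point $\mu^*$ such that*

$$
\lim_{M\to\infty}\frac{z_{M+1}}{z_M}=\lim_{M\to\infty}Z_{\mathrm B,M}(\mathsf N)=Z_{\mathrm{CB}}(\mathsf N)=Z_{\mathrm{SPA}}(\mu^*).
$$

*Proof:* See Appendix D. ∎

**Corollary 12.**

1. *Let $\mathsf N$ be any DE-NFG, and obtain $\mathsf N_\varepsilon$ by replacing each $C_f$ with $C_f+\varepsilon I$. Then $Z_{\mathrm{CB}}(\mathsf N)=\lim_{\varepsilon\downarrow0}Z_{\mathrm{CB}}(\mathsf N_\varepsilon)$. Thus the growth rate for $\mathsf N$ is a limit of Bethe values of fixed points of $\mathsf N_\varepsilon$.*
2. *Equation (3) holds for every positive definite DE-NFG with a unique fixed point. The fixed point is unique if the condition numbers $\kappa_f\triangleq\lambda_{\max}(C_f)/\lambda_{\min}(C_f)$ satisfy*

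$$
\eta\triangleq\max_f\ (|\partial f|-1)\,\frac{\kappa_f-1}{\kappa_f+1}<1.
$$

*Proof:* By (7), $Z_{\mathrm{CB}}(\mathsf N_\varepsilon)\geq Z_{\mathrm{CB}}(\mathsf N)$. The left-hand side of (10) is continuous in $C$, so (10) also holds for $\mathsf N_\varepsilon$ when $\varepsilon$ is small. Together with Theorem 11, this proves the first part.

In the second part, only the uniqueness criterion needs proof. Birkhoff's theorem [23] says that a cone-preserving linear map whose image has diameter $\Delta$ in Hilbert's projective metric contracts that metric by the factor $\tanh(\Delta/4)$. Regard $\Phi_h$ as a linear function of one incoming message. By (4), it has $\Delta\leq2\log\kappa_f$, so its contraction factor is at most $(\kappa_f-1)/(\kappa_f+1)$.

Let $\delta<\infty$ be the largest distance between corresponding messages of two fixed points. Changing the incoming messages one at a time gives $\delta\leq\eta\delta$. Hence $\delta=0$. ∎

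A uniqueness criterion of the same kind appears in [11].

## VII. A Fixed Point Whose Value Exceeds That of Every Cover

**Example 13.** Join two nodes $f_1$ and $f_2$ by five parallel edges with alphabet $\{0,1\}$. For $t>0$, put

$$
u_0\triangleq\begin{pmatrix}1\\0\end{pmatrix},\qquad u_1\triangleq\frac1{\sqrt{1+t^2}}\begin{pmatrix}1\\t\end{pmatrix},
$$

and let $S$ be the real orthogonal reflection that exchanges $u_0$ and $u_1$. With $w_{\mathrm H}$ denoting Hamming weight, define

$$
\phi_1(x)\triangleq t^{w_{\mathrm H}(x)}\,[w_{\mathrm H}(x)\leq2],\qquad\phi_2\triangleq S^{\otimes5}\phi_1,\qquad C_{f_i}\triangleq\phi_i\phi_i^{\mathsf T}.
$$

Let $\mu$ send $u_0u_0^{\mathsf T}$ into $f_1$ and $u_1u_1^{\mathsf T}$ into $f_2$ along every edge.

Contracting any three indices of $\phi_1$ with $u_0$ leaves $(1+t^2)\,u_1\otimes u_1$. Hence, if three messages into $f_1$ equal $u_0u_0^{\mathsf T}$ and a fourth equals $X$, the message leaving along the fifth edge is

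$$
(1+t^2)^2\,(u_1^{\mathsf T}Xu_1)\;u_1u_1^{\mathsf T}.
$$

The same holds at $f_2$ with $u_0$ and $u_1$ exchanged. It follows that $\mu$ is a fixed point. Moreover, a small change in a single incoming message does not affect any normalized outgoing message, so the Jacobian of the SPA iteration vanishes at $\mu$.

We have $Z_{f_1}(\mu)=Z_{f_2}(\mu)=1$ and $Z_e(\mu)=1/(1+t^2)$. Therefore

$$
Z_{\mathrm{SPA}}(\mu)=(1+t^2)^5,\qquad\operatorname{tr}C_{f_1}\cdot\operatorname{tr}C_{f_2}=(1+5t^2+10t^4)^2. \tag{11}
$$

The first quantity has degree $10$ in $t$ and the second has degree $8$. For example, at $t=10$ they are $10\,510\,100\,501$ and $10\,100\,451\,001$. □

**Theorem 14.** *For every $c>1$ there is a non-empty open set of positive definite DE-NFGs on the graph of Example 13, each of which has an attracting SPA fixed point $\mu'$ with*

$$
Z_{\mathrm{SPA}}(\mu')>c\cdot\sup_{M,\sigma}Z(\mathsf N_\sigma)^{1/M}.
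$$

*In particular, conjecture (3) is false.*

*Proof:* For any DE-NFG on this graph, $Z(\mathsf N_\sigma)$ is the trace of a product of two PSD matrices. These are $C_{f_1}^{\otimes M}$ and a conjugate of $(C_{f_2}^{\mathsf T})^{\otimes M}$ by a permutation matrix. Hence

$$
Z(\mathsf N_\sigma)^{1/M}\leq\operatorname{tr}C_{f_1}\cdot\operatorname{tr}C_{f_2}. \tag{12}
$$

By (11), we can choose $t$ in Example 13 so that $Z_{\mathrm{SPA}}(\mu)>c\cdot\operatorname{tr}C_{f_1}\operatorname{tr}C_{f_2}$.

Work in the affine space of Hermitian message vectors with unit traces. Near the data of Example 13, the SPA iteration $\Psi$ is jointly smooth in the messages and the local functions. Take a small closed ball of radius $\delta$ around $\mu$. For all local functions sufficiently close to those of the example:

- the strict inequality above holds throughout the ball;
- the Jacobian of $\Psi$ has norm at most $1/2$ on the ball;
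- $\|\Psi(\mu)-\mu\|\leq\delta/2$.

Thus $\Psi$ is a contraction of the ball into itself and has an attracting fixed point $\mu'$ there. If the local functions are positive definite, the iterates of $\mu$ stay in $\mathcal D$, and so $\mu'\in\mathcal D$. Positive definite matrices form an open set that meets every neighborhood of a PSD matrix. Now (12) finishes the proof. ∎

## VIII. Conclusions

The graph-cover characterization of the Bethe partition function extends to every DE-NFG once minimization is replaced by a min-max principle. For positive definite local functions, this principle selects the value of an SPA fixed point, which need not be the largest one.

Three questions are left open.

- For singular $C_f$, we have shown only that $Z_{\mathrm{CB}}$ is a limit of fixed-point values of perturbed graphs. When is it attained at a fixed point of $\mathsf N$ itself?
- Any finite family of contours gives an upper bound on $Z_{\mathrm{CB}}$, as in (10). Can the selected fixed point be identified efficiently when there are several?
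- For arbitrary complex local functions, our results describe the second moment over covers. Is there a comparable formula for the first moment?

## Appendix A: Proof of Lemma 7

For non-negative vectors $y_e$ and real vectors $\theta_e$, both indexed by $[d_e]$, put

$$
\Theta(y,\theta)\triangleq\prod_f\ \sum_{x_f}g_f(x_f)\prod_{e^\pm\in\partial f}\sqrt{y_e(x_{e^\pm})}\,\exp\big(\pm\theta_e(x_{e^\pm})\big).
$$

This function is convex in $\theta$. With $D$ denoting relative entropy, we claim that

$$
\inf_\theta\Theta(y,\theta)=\max_{\beta\in\mathcal B}\ \exp\Big(-F_{\mathrm B}(\beta)-\sum_eD(\beta_e\|y_e)\Big), \tag{13}
$$

where an empty maximum is $0$.

If one of the sums in $\Theta$ has no non-zero term, both sides vanish. Otherwise, apply the identity $\log\sum_ic_i=\max_\beta\big(H(\beta)+\sum_i\beta_i\log c_i\big)$ to the non-zero terms of each sum. The resulting objective is continuous and concave in $(\beta_f)_f$ on a compact convex set, and affine in $\theta$. By the minimax theorem, the infimum and the maximum can be exchanged. The infimum over $\theta$ is $-\infty$ unless the two marginals on every edge agree. When they agree, the objective equals the exponent in (13). This proves the claim.

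Since the $C_f$ are diagonal and non-negative, $P(\mu)$ depends only on the diagonal entries of PSD messages and is non-decreasing in them.

*Lower bound.* The QR decomposition gives a retraction $G\to K$. It maps any contour $\Gamma$ to a cycle that represents the fundamental class of $K$. Since $H_n(K\setminus\{I\};\mathbb C)=0$, this cycle passes through $I$. Hence $\Gamma$ contains a point $A$ at which every $A_e$ is upper triangular with positive diagonal, say $\exp(\theta_e(a)/2)$. At this point,

$$
\mu_{e^\pm}(a,a)=\sum_b\sqrt{p_e(b)}\,|A_{e^\pm}(b,a)|^2\geq\sqrt{p_e(a)}\,\exp\big(\pm\theta_e(a)\big).
$$

Therefore $\zeta(p)\geq\inf_\theta\Theta(p,\theta)$. For any $\beta\in\mathcal B$, the choice $p_e=\beta_e$ in (13) gives $Z_{\mathrm{CB}}\geq\exp(-F_{\mathrm B}(\beta))$.

*Upper bound.* Fix $p$ and $z>Z_{\mathrm B}$. For $U\in K$ and $A_e=U_e\operatorname{diag}(\exp(\theta_e/2))$, we have $P(\mu(p,A))=\Theta(y^U,\theta)$, where

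$$
y_e^U(a)\triangleq\Big(\sum_b\sqrt{p_e(b)}\,|U_e(b,a)|^2\Big)^2.
$$

Jensen's inequality gives $\sum_ay_e^U(a)\leq1$, and so $D(\beta_e\|y_e^U)\geq0$. By (13), every $U$ admits a $\theta$ with $\Theta(y^U,\theta)<z$. The same $\theta$ works near $U$.

Because $\Theta$ is convex in $\theta$, a smooth partition of unity yields a smooth function $\theta(U)$ with $\Theta(y^U,\theta(U))<z$ on all of $K$. The map $U\mapsto\big(U_e\operatorname{diag}(\exp(\theta_e(U)/2))\big)_e$ is homotopic to the inclusion of $K$, so it defines a contour. Hence $\zeta(p)<z$. ∎

## Appendix B: Proof of Lemma 8

Let $\Pi\triangleq\int_K\rho(U)^{\otimes M}\mathrm dU$, which is an orthogonal projection. Then

$$
\|J_M(v)\|_p^2=\operatorname{tr}\big(C^{\otimes M}\,\Pi\Lambda_p^{\otimes M}\Pi\big). \tag{14}
$$

In view of (5), we compare $R_M$ with $\Pi\Lambda_p^{\otimes M}\Pi$. Both are tensor products over the edges, so consider first a single edge with alphabet size $d$.

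Identify the space of this edge with the matrices $X$ on $(\mathbb C^d)^{\otimes M}$, with rows belonging to $e^+$ and columns to $e^-$. Then:

- $\rho(U)^{\otimes M}$ is conjugation by $U^{\otimes M}$;
- the vectors $\Omega_\sigma$ are the matrices that permute tensor factors;
- $\Lambda_p^{\otimes M}$ is the map $X\mapsto\Lambda_e^{\otimes M}X\Lambda_e^{\otimes M}$.

Schur–Weyl duality [24] states that

$$
(\mathbb C^d)^{\otimes M}=\bigoplus_\lambda V_\lambda\otimes S_\lambda.
$$

Here $\lambda$ ranges over the partitions of $M$ with at most $d$ parts. The spaces $V_\lambda$ and $S_\lambda$ are the corresponding irreducible representations of $\mathrm{GL}(d,\mathbb C)$ and of the symmetric group. Denote their dimensions by $m_\lambda$ and $n_\lambda$. The character of $V_\lambda$ is the Schur polynomial $s_\lambda$.

Thus $\Pi=\sum_\lambda\Pi_\lambda$, where $\Pi_\lambda$ projects onto $I\otimes\operatorname{End}(S_\lambda)$. The operator $R_M$ is the map $X\mapsto\frac1{M!}\sum_\sigma\operatorname{tr}(\Omega_\sigma^{\mathsf H}X)\,\Omega_\sigma$, which vanishes on the kernel of $\Pi$. Schur orthogonality for the symmetric group gives the first of the identities

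$$
R_M=\sum_\lambda\frac{m_\lambda}{n_\lambda}\,\Pi_\lambda,\qquad\Pi\Lambda_p^{\otimes M}\Pi=\sum_\lambda\frac{s_\lambda(p)}{m_\lambda}\,\Pi_\lambda. \tag{15}
$$

For the second, a matrix $X$ in the range of $\Pi_\lambda$ commutes with $\Lambda_e^{\otimes M}$, so $\Lambda_p^{\otimes M}$ maps it to $\operatorname{diag}(p)^{\otimes M}X$. Applying $\Pi$ replaces the factor acting on $V_\lambda$ by its normalized trace $s_\lambda(p)/m_\lambda$.

Since $\sum_\lambda n_\lambda s_\lambda(p)=\operatorname{tr}\operatorname{diag}(p)^{\otimes M}=1$, we have $s_\lambda(p)\leq1/n_\lambda$. Hence

$$
\Pi\Lambda_p^{\otimes M}\Pi\preceq R_M. \tag{16}
$$

For the other direction, the dimension formulas of Weyl and Frobenius [24] give

$$
m_\lambda\leq(M+1)^{d(d-1)/2},\qquad n_\lambda\geq\frac{M!}{\prod_i\lambda_i!}\,(M+d)^{-d(d-1)/2}.
$$

The highest-weight monomial gives $s_\lambda(p)\geq\prod_ip_i^{\lambda_i}$. The usual bound for types is $\frac{M!}{\prod_i\lambda_i!}\prod_i(\lambda_i/M)^{\lambda_i}\geq(M+1)^{-d}$. Together these imply $m_\lambda^2\leq(M+d)^{2d^2}n_\lambda s_\lambda(\lambda/M)$. By (15),

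$$
R_M\preceq(M+d)^{2d^2}\sum_\lambda\Pi\Lambda_{\lambda/M}^{\otimes M}\Pi. \tag{17}
$$

The sum has at most $(M+1)^d$ terms.

Inequalities between PSD matrices are preserved by tensor products. Take the products of (16) and of (17) over all edges, and then take the trace against $C^{\otimes M}\succeq0$. By (5) and (14), this gives the lemma. ∎

## Appendix C: Proof of Lemma 9

We use the following classical facts. The first three are consequences of Cartan's Theorem B [25]. For the fourth, see [26].

- **(F1)** On a Stein manifold, a closed holomorphic form of positive degree whose periods all vanish is the exterior derivative of a holomorphic form.
- **(F2)** A holomorphic function on a closed complex submanifold $Y$ of a Stein manifold extends holomorphically to the whole manifold.
- **(F3)** In the same setting, suppose that finitely many global holomorphic functions generate the ideal sheaf of $Y$. Then every holomorphic function that vanishes on $Y$ is a linear combination of them with global holomorphic coefficients.
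- **(F4)** The Euclidean closure of a $G$-orbit in $W$ contains a Zariski-closed orbit. Such an orbit is a smooth variety, and its stabilizers are reductive (Matsushima's criterion).

By (9), $\limsup_M\|J_M(v)\|^{1/M}\leq r(v)$. We prove the matching lower bound, for which we may assume $r(v)>0$.

*Step 1: Reduction to a closed orbit.* By (F4), there are $A_j\in G$ such that $A_jv\to v_0$ and $Gv_0$ is closed. Since $KA_j$ is a contour, (6) gives $J_M(A_jv)=J_M(v)$. Hence $J_M(v_0)=J_M(v)$. For each contour $\Gamma$,

$$
\max_{A\in\Gamma A_j}\|Av\|\longrightarrow\max_{A\in\Gamma}\|Av_0\|,
$$

and so $r(v)\leq r(v_0)$. It therefore suffices to treat $v_0$. From now on, $Gv$ is closed.

*Step 2: An identity on a ball.* Fix $0<s<t<r(v)$ and put

$$
B_t\triangleq\{w\in W:\|w\|<t\},\qquad G_t\triangleq\{A\in G:Av\in B_t\}.
$$

The map $A\mapsto(A,Av)$ embeds $G_t$ as a closed submanifold of $G\times B_t$, so $G_t$ is Stein. All periods of $\omega$ on $G_t$ vanish. Indeed, a cycle with non-zero period could be rescaled to a contour in $G_t$, contradicting $t<r(v)$. By (F1), $\omega=\mathrm d\alpha$ on $G_t$ for a holomorphic form $\alpha$.

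Let $\xi_1,\dots,\xi_n$ be a real basis of the Lie algebra of $K$. It is also a complex basis of the Lie algebra of $G$. Let each $\xi_j$ act on functions on open subsets of $G$ or $W$ by

$$
(\xi_ju)(x)\triangleq\frac{\mathrm d}{\mathrm d\tau}u\big(\exp(\tau\xi_j)x\big)\Big|_{\tau=0}.
$$

On $G$, these holomorphic vector fields form a frame and preserve $\omega$. We can thus write $\alpha=\sum_ju_j\,\iota_{\xi_j}\omega$ with holomorphic $u_j$, and $\mathrm d\alpha=\omega$ becomes

$$
\sum_j\xi_ju_j=1\quad\text{on }G_t. \tag{18}
$$

By (F4), the stabilizer $H$ of $v$ is the complexification of a compact subgroup $K'$. Right multiplication by $H$ preserves $G_t$ and commutes with the $\xi_j$. After averaging over $K'$, we may assume that the $u_j$ in (18) are right-invariant under $K'$. For fixed $A$, the holomorphic function $B\mapsto u_j(AB)$ on $H$ is then constant on $K'$, and hence constant.

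Consequently, $u_j(A)=\hat u_j(Av)$ for holomorphic functions $\hat u_j$ on the closed submanifold $Gv\cap B_t$ of $B_t$. Extend them to $B_t$ by (F2). If $G_t$ is empty, simply take $\hat u_j=0$. In either case, $1-\sum_j\xi_j\hat u_j$ vanishes on $Gv\cap B_t$.

Let $q_1,\dots,q_k$ generate the ideal of polynomials that vanish on $Gv$, and let $\Delta$ be their largest degree. Since $Gv$ is smooth, the Jacobian criterion shows that they also generate its analytic ideal sheaf. By (F3), there are holomorphic functions $\psi_i$ with

$$
1=\sum_j\xi_j\hat u_j+\sum_iq_i\psi_i\quad\text{on }B_t. \tag{19}
$$

*Step 3: Truncation.* The set $Kv$ need not lie in $B_t$, so we truncate (19) before integrating it. Write $u^{\leq N}$ for the Taylor polynomial of $u$ of degree $N$ at the origin, and put

$$
E_N\triangleq1-\sum_j\xi_j\hat u_j^{\leq N}-\sum_iq_i\psi_i^{\leq N}.
$$

The $q_i$ vanish on $Kv$. By invariance of Haar measure, $\int_K(\xi_ju)(Uv)\,\mathrm dU=0$ for every polynomial $u$. Therefore

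$$
\int_KE_N(Uv)\,\mathrm dU=1. \tag{20}
$$

The $\xi_j$ are linear vector fields on $W$, so they preserve degrees. By (19), $E_N$ has homogeneous parts only in the degrees $N+1,\dots,N+\Delta$. Each part is a sum of boundedly many products of a homogeneous part of some $q_i$ with a homogeneous part of $\psi_i$ of degree in $(N-\Delta,N]$. By Cauchy's estimate, each part is bounded on the unit sphere by $c\,s^{-N}$, with $c$ independent of $N$.

A homogeneous polynomial $\varphi$ of degree $M$ can be written as $\varphi(w)=\langle b,w^{\otimes M}\rangle$ with a symmetric tensor $b$. By Schur's lemma for the full unitary group of $W$, the mean of $|\varphi|^2$ on the unit sphere equals $\|b\|^2/\dim\operatorname{Sym}^MW$. Hence

$$
\Big|\int_K\varphi(Uv)\,\mathrm dU\Big|=|\langle b,J_M(v)\rangle|\leq(M+1)^{\dim W}\,\|J_M(v)\|\max_{\|w\|=1}|\varphi(w)|.
$$

Apply this bound to the homogeneous parts of $E_N$ in (20). We obtain a constant $c'>0$ such that, for all large $N$,

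$$
\max_{N<M\leq N+\Delta}\|J_M(v)\|\geq c'\,N^{-\dim W}s^N. \tag{21}
$$

*Step 4: Passing to all multiples of $M_0$.* Let $\mathcal S\triangleq\{m\geq1:J_m(v)\neq0\}$, which is non-empty by (21). For $m\in\mathcal S$, take a linear functional on $W^{\otimes m}$ with value $1$ at $J_m(v)$, and compose it with averaging over $K$. The result $\chi_m$ satisfies $\chi_m((Uv)^{\otimes m})=1$ for all $U\in K$. Thus $(\chi_m\otimes\mathrm{id})J_{m+M}(v)=J_M(v)$, and

$$
\|J_M(v)\|\leq\|\chi_m\|\cdot\|J_{M+m}(v)\|. \tag{22}
$$

In particular, $\mathcal S$ is closed under addition. It therefore contains all multiples of $M_0$ from some integer $M_1$ on.

Let $M$ be a large multiple of $M_0$, and let $M'$ attain the maximum in (21) for $N=M-M_1-\Delta$. Then $M'\in\mathcal S$, so $M-M'$ is a multiple of $M_0$ in $[M_1,M_1+\Delta)$. It thus belongs to a fixed finite subset of $\mathcal S$. By (21) and (22), $\|J_M(v)\|\geq c''M^{-\dim W}s^M$, with $c''>0$ independent of $M$. Since $s<r(v)$ was arbitrary, the lemma follows. ∎

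## Appendix D: Proof of Theorem 11

We use two published results.

- **Quantum de Finetti theorem** [27]. Let $\tau^{(k)}$, $k\geq1$, be permutation-invariant density matrices on $\mathcal V^{\otimes k}$, each a partial trace of the next. Then there is a probability measure $\nu$ on the density matrices on $\mathcal V$ such that $\tau^{(k)}=\int\tau^{\otimes k}\,\mathrm d\nu(\tau)$ for all $k$.
- **Poincaré's theorem** [28]. Suppose that $z_M+\sum_{j=1}^ra_j(M)z_{M-j}=0$ for all large $M$, that $a_j(M)\to a_j$, and that the roots of $x^r+\sum_ja_jx^{r-j}$ have distinct moduli. Then either $z_M$ is eventually zero, or $z_{M+1}/z_M$ converges to one of these roots.

*Step 1: The average over covers as a functional on polynomials.* Regard the entries $\mu_{h,i}$, $i\in[d_h]^2$, as indeterminates. Let $\mathcal P_k$ be the space of polynomials that are homogeneous of degree $k$ in each $\mu_h$. Its elements are the polynomials

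$$
q_B(\mu)\triangleq\operatorname{tr}\Big(B\,\big(\textstyle\bigotimes_h\mu_h\big)^{\otimes k}\Big),\qquad B\in\operatorname{End}(\mathcal V^{\otimes k}).
$$

We have $q_{B\otimes B'}=q_Bq_{B'}$ and $q_C=P$. In multi-index notation, define a linear functional on $\mathcal P_M$ by

$$
L_M\Big(\prod_h\mu_h^{\alpha_h}\Big)\triangleq\prod_e[\alpha_{e^+}=\alpha_{e^-}]\,\frac{\alpha_{e^+}!}{M!}.
$$

A uniform permutation matches two given words of the same type $\alpha$ with probability $\alpha!/M!$. Checking on matrix units $B$ therefore gives

$$
L_M(q_B)=\operatorname{tr}(R_MB),\qquad\text{and in particular}\qquad L_M(P^M)=z_M. \tag{23}
$$

For an edge $e$ and $i,j\in[d_e]^2$, consider the derivation

$$
\mathsf D\triangleq\mu_{e^+,i}\frac{\partial}{\partial\mu_{e^+,j}}-\mu_{e^-,j}\frac{\partial}{\partial\mu_{e^-,i}},
$$

which preserves each $\mathcal P_k$. Then

$$
L_M(\mathsf Dq)=0\quad(q\in\mathcal P_M), \tag{24}
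$$

$$
L_M(Qq)=\prod_e\frac{M-1+d_e^2}{M}\cdot L_{M-1}(q)\quad(q\in\mathcal P_{M-1}). \tag{25}
$$

To check (24), take a monomial with exponents $\alpha$ at $e^+$ and $\beta$ at $e^-$, and let $\delta_i$ denote a unit multi-index. Both terms give zero unless $\alpha+\delta_i=\beta+\delta_j$. In that case they give, up to a common factor, the equal numbers $\alpha_j\,\beta!$ and $\beta_i\,\alpha!$. Identity (25) follows from $\sum_i(\alpha+\delta_i)!=(|\alpha|+d_e^2)\,\alpha!$.

Let $\mathcal R$ be the algebra of rational functions $q/P^k$ with $q\in\mathcal P_k$ and $k\geq0$. Since $P>0$ on $\mathcal D$, these functions are continuous on $\mathcal D$. They are closed under complex conjugation there, because $\overline{q_B}=q_{B^{\mathsf H}}$ on $\mathcal D$. For $u\in\mathcal R$ and large $M$, put

$$
\ell_M(u)\triangleq L_M(uP^M)/z_M.
$$

*Step 2: Limits of $\ell_M$ are probability measures.* We show that every sequence of degrees $M\to\infty$ has a subsequence along which

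$$
\ell_M(u)\to\int_{\mathcal D}u\,\mathrm d\nu\quad\text{for all }u\in\mathcal R, \tag{26}
$$

for some probability measure $\nu$ on $\mathcal D$.

By (5), $(C^{1/2})^{\otimes M}R_M(C^{1/2})^{\otimes M}/z_M$ is a density matrix. It is invariant under permutations of the $M$ copies of $\mathcal V$. By a diagonal argument, its marginals on $k$ copies converge along a subsequence for every $k$. Apply the de Finetti theorem to the limits and substitute $Y=C^{-1/2}\tau C^{-1/2}$. This gives a probability measure $\nu$ on $\{Y\succeq0:\operatorname{tr}(CY)=1\}$ such that, by (23),

$$
\ell_M(q_B/P^k)=\frac{\operatorname{tr}\big(R_M(B\otimes C^{\otimes(M-k)})\big)}{z_M}\longrightarrow\int\operatorname{tr}(BY^{\otimes k})\,\mathrm d\nu(Y). \tag{27}
$$

The product matrices $\bigotimes_h\mu_h$ are the common zeros of finitely many quadratic forms, namely the $2\times2$ minors of the flattenings. Write one such form as $Y\mapsto\operatorname{tr}(BY^{\otimes2})$. Then $q_B=0$, and hence $q_{B\otimes B^{\mathsf H}}=0$. By (27),

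$$
\int\big|\operatorname{tr}(BY^{\otimes2})\big|^2\,\mathrm d\nu(Y)=0.
$$

So $Y$ is almost surely a product matrix. Being PSD with $\operatorname{tr}(CY)=1$, it equals $\bigotimes_h\mu_h/P(\mu)$, where $\mu\in\mathcal D$ consists of its normalized partial traces. Regarding $\nu$ as a measure on $\mathcal D$ turns (27) into (26).

*Step 3: These measures are supported on fixed points.* Applying (24) to $uP^M$ gives

$$
\ell_M(\mathsf Du)+M\,\ell_M(u\cdot\mathsf DP/P)=0.
$$

Divide by $M$ and use (26). Choosing $u$ to be the complex conjugate of $\mathsf DP/P$, we get $\int|\mathsf DP/P|^2\mathrm d\nu=0$. Thus $\nu$-almost every $\mu$ satisfies

$$
\mu_{e^+,i}\,\frac{\partial P}{\partial\mu_{e^+,j}}=\mu_{e^-,j}\,\frac{\partial P}{\partial\mu_{e^-,i}}\quad\text{for all }e,i,j.
$$

The gradient of $P$ with respect to $\mu_h$ is a positive multiple of $\Phi_h(\mu)$, which is positive definite by (4). Summing over the diagonal indices $i=(a,a)$ shows that $\Phi_{e^+}(\mu)$ is a positive multiple of $\mu_{e^-}$. Summing over the diagonal indices $j$ shows that $\Phi_{e^-}(\mu)$ is a positive multiple of $\mu_{e^+}$. Hence $\mu$ is a fixed point. In particular, fixed points exist.

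*Step 4: There are finitely many fixed-point values.* At a fixed point we have $\Phi_h=\kappa_h\mu_{\bar h}$ with $\kappa_h>0$. Hence $Z_f=\kappa_hZ_e$, where $f$ and $e$ are the node and the edge of $h$. The gradient of $\log Z_{\mathrm{SPA}}$ with respect to $\mu_h$ is therefore $\Phi_h/Z_f-\mu_{\bar h}/Z_e=0$.

So fixed points are critical points of the real rational function $Z_{\mathrm{SPA}}$ on the open semialgebraic set of positive definite message vectors. Its set of critical values is semialgebraic by the Tarski–Seidenberg theorem and has measure zero by Sard's theorem. It is thus finite. Let $\gamma_1,\dots,\gamma_r>0$ be the distinct values of $Z_{\mathrm{SPA}}$ at fixed points.

*Step 5: A recurrence.* Define

$$
u\triangleq\prod_{i=1}^r\big(1-\gamma_iQ/P\big)=1+\sum_{j=1}^ra_j(Q/P)^j\ \in\ \mathcal R.
$$

This function vanishes at every fixed point. By Steps 2 and 3, every subsequence of $\varepsilon_M\triangleq\ell_M(u)$ has a further subsequence that tends to $0$. Hence $\varepsilon_M\to0$.

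By (25), $\ell_M((Q/P)^j)=c_{M,j}\,z_{M-j}/z_M$, where $c_{M,j}\to1$ for each fixed $j$. Therefore

$$
(1-\varepsilon_M)\,z_M+\sum_{j=1}^ra_jc_{M,j}\,z_{M-j}=0.
$$

The limiting characteristic polynomial is $\prod_i(x-\gamma_i)$, whose roots are positive and distinct. Since $z_M>0$, Poincaré's theorem gives $z_{M+1}/z_M\to\gamma_i$ for some $i$. Then also $z_M^{1/M}\to\gamma_i$, and Theorem 10 identifies $\gamma_i$ with $Z_{\mathrm{CB}}(\mathsf N)$. ∎

## References

[1] P. O. Vontobel, "Counting in graph covers: a combinatorial characterization of the Bethe entropy function," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1012.0065.

[2] J. S. Yedidia, W. T. Freeman, and Y. Weiss, "Constructing free-energy approximations and generalized belief propagation algorithms," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[3] M. X. Cao and P. O. Vontobel, "Double-edge factor graphs: definition, properties, and examples," arXiv:1706.00752.

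[4] R. Alkabetz and I. Arad, "Tensor networks contraction and the belief propagation algorithm," *Phys. Rev. Research*, vol. 3, 2021.

[5] Y. Huang and P. O. Vontobel, "Characterizing the Bethe partition function of double-edge factor graphs via graph covers," in *Proc. IEEE Int. Symp. Inf. Theory*, 2020.

[6] Y. Huang and P. O. Vontobel, "Graph-cover-based characterization of the Bethe partition function of double-edge factor graphs," arXiv:2506.16250.

[7] Y. Huang, "Finite-graph-cover-based analysis of factor graphs in classical and quantum information processing systems," arXiv:2412.05942.

[8] R. Mori and T. Tanaka, "New generalizations of the Bethe approximation via asymptotic expansion," arXiv:1210.2592.

[9] J. Zhou and P. O. Vontobel, "Complex-valued-matrix permanents: SPA-based approximations and double-cover analysis," arXiv:2601.18232.

[10] J. Tindall *et al.*, "Belief propagation for tensor networks: a free energy perspective," arXiv:2612.13693.

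[11] S. Midha, Y. F. Zhang, D. Malz, D. A. Abanin, and S. Gopalakrishnan, "Algorithmic locality of quantum tensor network belief propagation," arXiv:2604.21919.

[12] J. Tindall and M. Fishman, "Gauging tensor networks with belief propagation," *SciPost Phys.*, vol. 15, 2023.

[13] M. Chertkov and V. Y. Chernyak, "Loop series for discrete statistical models on graphs," *J. Stat. Mech.*, P06009, 2006.

[14] D. Straszak and N. K. Vishnoi, "Belief propagation, Bethe approximation and polynomials," arXiv:1708.02581.

[15] C. Franks and M. Walter, "Minimal length in an orbit closure as a semiclassical limit," arXiv:2004.14872.

[16] S. Zhang, "Geometric reductivity at Archimedean places," *Int. Math. Res. Notices*, 1994.

[17] A. Botero, M. Christandl, and P. Vrana, "Large deviation principle for moment map estimation," *Electron. J. Probab.*, vol. 26, 2021.

[18] J. J. Duistermaat and W. van der Kallen, "Constant terms in powers of a Laurent polynomial," *Indag. Math.*, vol. 9, 1998.

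[19] M. Keyl and R. F. Werner, "Estimating the spectrum of a density operator," *Phys. Rev. A*, vol. 64, 2001.

[20] M. Christandl and G. Mitchison, "The spectra of quantum states and the Kronecker coefficients of the symmetric group," *Commun. Math. Phys.*, vol. 261, 2006.

[21] M. Fannes, H. Spohn, and A. Verbeure, "Equilibrium states for mean field models," *J. Math. Phys.*, vol. 21, 1980.

[22] M. Aizenman, R. Sims, and S. L. Starr, "Extended variational principle for the Sherrington–Kirkpatrick spin-glass model," *Phys. Rev. B*, vol. 68, 2003.

[23] G. Birkhoff, "Extensions of Jentzsch's theorem," *Trans. Amer. Math. Soc.*, vol. 85, 1957.

[24] W. Fulton and J. Harris, *Representation Theory: A First Course*. Springer, 1991.

[25] H. Grauert and R. Remmert, *Theory of Stein Spaces*. Springer, 1979.

[26] V. L. Popov and E. B. Vinberg, "Invariant theory," in *Algebraic Geometry IV*. Springer, 1994.

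[27] C. M. Caves, C. A. Fuchs, and R. Schack, "Unknown quantum states: the quantum de Finetti representation," *J. Math. Phys.*, vol. 43, 2002.

[28] S. Elaydi, *An Introduction to Difference Equations*, 3rd ed. Springer, 2005, Ch. 8.
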